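\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\last}{\mathrm{last}}
\newcommand{\dist}{\mathrm{dist}}

\title{Sliding window property testing\\ via longest suffixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit property testing of regular languages in the sliding window model. A tester reads a stream and has to tell, at any time, whether the last $n$ symbols form a word of the language or are far from it in Hamming distance.

Ganardi, Hucke, Lohrey and Starikovskaya~\cite{GHLS19} proved that every regular language has a deterministic tester with constant Hamming gap and logarithmic space, and a randomized tester with Hamming gap $\eps n$ and constant space. Their proofs analyze how runs pass through the strongly connected components of an automaton.

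We give a short and self-contained proof of both bounds. It suffices to track one quantity: the length of the longest suffix of the stream that lies in the language and whose length is congruent to $n$ modulo a fixed constant. The deterministic tester counts the symbols of this suffix, and the randomized tester counts a random sample of them. We also give short proofs of the other three main theorems of~\cite{GHLS19}, and we show that the space can be made polynomial in the size of a nondeterministic automaton.
\end{abstract}

\section{Introduction}

A program that monitors a stream for a regular pattern is often interested only in recent data. In the sliding window model of Datar et al.~\cite{DGIM02}, this task takes the following form. A regular language $L$ and a number $n$ are fixed, symbols arrive one by one, and after each of them we want to know whether the last $n$ symbols (the \emph{window}) form a word of $L$. The aim is to use much less memory than the window itself would occupy.

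The exact problem is well understood. Depending on $L$, its deterministic space complexity is constant, logarithmic or linear~\cite{GHKLM18,GHL16}, and randomization adds a doubly logarithmic class~\cite{GHL18}. Even the language $a\{a,b\}^*$ needs linear space. Ganardi, Hucke, Lohrey and Starikovskaya~\cite{GHLS19} therefore introduced \emph{sliding window property testers}. These may answer arbitrarily on windows that are outside $L$ but within Hamming distance $\gamma(n)$ of it. They showed that this relaxation brings every regular language down to logarithmic space, and down to constant space if $\gamma(n)=\eps n$ and two-sided error is allowed.

\subsection{Our results}

We give new proofs of these two upper bounds. They rest on the following observation. For a suitable constant $p$, in a word of $L$ any prefix whose length is a positive multiple of $p$ can be exchanged for a prefix of any other such length. Let $\ell$ be the length of the longest suffix of the stream that lies in $L$ and has length congruent to $n$ modulo $p$. This suffix may reach far beyond the window. If the window is in $L$, then $\ell\ge n$. Conversely, if $\ell\ge n-d$ with $d\ge0$, then one exchange yields a word of $L$ within distance $d+p$ of the window. So a tester only has to compare $\ell$ with $n$, and it never has to deal with expiring symbols.

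\smallskip\noindent
\textbf{Deterministic testers.} The usual simulation of an automaton, with one counter per state, computes $\ell$. Capping the counters at $n$ gives space $\O(\log n)$ and Hamming gap $p$ (Theorem~\ref{thm:det-ub}).

\smallskip\noindent
\textbf{Randomized testers with two-sided error.} We run the same algorithm, but count each symbol only with probability $\Theta(1/(\eps^2n))$. The counters can then be capped at $\O(1/\eps^2)$, and Chebyshev's inequality bounds the error (Theorem~\ref{thm:two-ub}).

\smallskip\noindent
\textbf{Randomized testers with one-sided error.} For suffix-free languages the algorithm never needs to compare two counters, so they can be stored modulo a small random prime (Theorem~\ref{thm:one-ub}).

\smallskip
The exchange property also shortens the lower bounds (Theorems~\ref{thm:det-lb} and~\ref{thm:one-lb}), so we recover all five main theorems of~\cite{GHLS19}. In addition, if $L$ is given by a nondeterministic automaton with $m$ states, then $\O(m^3)$ counters suffice for the first two testers (Proposition~\ref{prop:nfa}). We are not aware of an earlier polynomial bound. For the exact problem, logarithmic-space algorithms can require an exponential dependence on $m$~\cite{GHKLM18}.

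\subsection{Related work}

The closest work is~\cite{GHLS19} and its journal version~\cite{GHLMS25}. The latter also gives a trade-off between space and gap, and we claim no novelty for the trade-off in Theorem~\ref{thm:two-ub}. The proof in~\cite{GHLS19} starts from a right-to-left automaton and gives all its nontransient strongly connected components the same period. It uses a periodicity lemma of Alon et al.~\cite{AKNS00} to compare the lengths accepted from different states, and it derives a simulation lemma for runs inside a component. The two testers then maintain two kinds of summaries of runs, each with its own acceptance condition and correctness proof, and the randomized one needs amplified probabilistic counters. To our knowledge, all earlier proofs of the two bounds follow this route. Here it is replaced by Lemmas~\ref{lem:exchange}, \ref{lem:suffix} and~\ref{lem:counters}.

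Several of our ingredients are known. The constant $p$ is the stability index of algebraic automata theory, or a multiple of it (see~\cite{Str94}). The counter update is the max-plus recurrence familiar from Viterbi's algorithm~\cite{Vit67}, and from the way Thompson's simulation~\cite{Tho68} is extended to report leftmost matches. Lengths of \emph{shortest} accepted suffixes are maintained state by state in~\cite{GHLS19,GJLS22}. Counting with random increments goes back to Morris~\cite{Mor78} and is used for sliding windows in~\cite{GHL18,GHLS19}. From~\cite{GHLS19} we take the random prime in the one-sided tester and the plan of the lower bounds: find an excluded factor by placing a word at all offsets, view a tester as a nondeterministic automaton, and pump. Our contribution is the reduction of testing to a longest suffix, together with the observation that sampling is compatible with the recurrence that finds this suffix.

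For testing regular languages with few queries rather than little space, see~\cite{AKNS00,BFM25}.

\section{Sliding window property testers}

Let $\Sigma$ be a finite alphabet, and let $\lambda$ be the empty word. If $w=xvy$, then $x$ is a \emph{prefix}, $v$ a \emph{factor} and $y$ a \emph{suffix} of $w$. We write $\dist(w,L)$ for the least number of positions of $w$ that have to be changed to obtain a word of $L$. It is $\infty$ if $L$ has no word of length $|w|$.

A nondeterministic finite automaton (NFA) $(Q,\Sigma,I,\Delta,F)$ has initial states $I\subseteq Q$, transitions $\Delta\subseteq Q\times\Sigma\times Q$ and final states $F\subseteq Q$. A word \emph{leads to} $q$ if it labels a run from an initial state to $q$, and it is accepted if it leads to a final state. Deterministic finite automata (DFAs) are a special case.

Fix a padding symbol $\square\in\Sigma$. The \emph{window} $\last_n(w)$ of a stream $w\in\Sigma^*$ consists of the last $n$ symbols of $\square^nw$. A \emph{sliding window algorithm} has one automaton $A_n$ for each window size $n$. In the deterministic case $A_n$ is a DFA. In the randomized case it is a probabilistic finite automaton, that is, its initial state and its transitions are drawn at random. Its \emph{space} is the number of bits needed to encode a state of $A_n$.

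\begin{defn}\label{def:tester}
Let $\gamma:\N\to\mathbb{R}_{\ge0}$. A sliding window algorithm is a \emph{tester} for $L$ with \emph{Hamming gap} $\gamma(n)$ if, for all $n$ and all streams $w$,
\begin{enumerate}
\item[(a)] $A_n$ accepts $w$ whenever $\last_n(w)\in L$, and
\item[(b)] $A_n$ rejects $w$ whenever $\dist(\last_n(w),L)>\gamma(n)$.
\end{enumerate}
A randomized tester has \emph{two-sided error} if it gives each required answer with probability at least $2/3$. It has \emph{one-sided error} if it gives the answer in (a) with probability $1$ and the answer in (b) with probability at least $1/2$.
\end{defn}

Unless stated otherwise, constants in asymptotic notation depend on $L$.

\section{Main results}

A language $L$ is \emph{trivial} if the finite values of $\dist(w,L)$, for $w\in\Sigma^*$, are bounded by a constant. It is \emph{suffix-free} if no word of $L$ is a proper suffix of another word of $L$. We prove the following five theorems of~\cite{GHLS19}. The first and the third are the two bounds that apply to all regular languages.

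\begin{thm}[deterministic upper bound]\label{thm:det-ub}
Every regular language has a deterministic tester with constant Hamming gap and space $\O(\log n)$.
\end{thm}

\begin{thm}[deterministic lower bound]\label{thm:det-lb}
Let $L$ be regular and nontrivial. For some $\eps>0$ and some infinite set of window sizes $n$, all deterministic testers for $L$ with Hamming gap $\eps n$ need space $\Omega(\log n)$.
\end{thm}

\begin{thm}[upper bound for two-sided error]\label{thm:two-ub}
Let $L$ be regular and $0<\eps\le1$. Then $L$ has a tester with two-sided error, Hamming gap $\eps n$ and space $\O(1/\eps)$. Moreover, there is a constant $c$ such that, for any Hamming gap $\gamma(n)$, space $\O(1+\log(n/\gamma(n)))$ suffices for all $n$ with $c\le\gamma(n)\le n$.
\end{thm}

\begin{thm}[upper bound for one-sided error]\label{thm:one-ub}
Let $L$ be a finite union of regular languages, each of which is trivial or suffix-free. Then $L$ has a tester with one-sided error, constant Hamming gap and space $\O(\log\log n)$.
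\end{thm}

\begin{thm}[lower bound for one-sided error]\label{thm:one-lb}
Let $L$ be regular and nontrivial. For some $\eps>0$ and some infinite set of window sizes $n$, all testers for $L$ with one-sided error and Hamming gap $\eps n$ need space $\Omega(\log\log n)$. If $L$ is not a union as in Theorem~\ref{thm:one-ub}, the same holds with $\Omega(\log n)$.
\end{thm}

The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Theorems~\ref{thm:det-ub} and~\ref{thm:two-ub} need only Section~\ref{sec:background} and Section~\ref{sec:upper} up to the end of Section~\ref{sec:two}.

\section{Background on automata}\label{sec:background}

Given a DFA with state set $Q$ and a word $x$, let $h(x):Q\to Q$ map each state to the state reached from it by reading $x$. There are finitely many such maps. The map $h(xy)$ is determined by $h(x)$ and $h(y)$, and $h(x)$ determines whether $x$ is accepted.

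\begin{lem}[exchange]\label{lem:exchange}
For every regular language $L$ there is an integer $p\ge1$ with the following property. If $uxv\in L$, and both $|x|$ and $k$ are positive multiples of $p$, then $ux'v\in L$ for some word $x'$ of length $k$.
\end{lem}

\begin{proof}
Take a DFA for $L$ and let $M_k=\{h(x):x\in\Sigma^k\}$. There are finitely many such sets, and $M_k$ determines $M_{k+1}$. Hence there are $i,d\ge1$ such that $M_k=M_{k+d}$ for all $k\ge i$. For $p=i\cdot d$ we get $M_p=M_{2p}=M_{3p}=\cdots$. So we can choose $x'\in\Sigma^k$ with $h(x')=h(x)$.
\end{proof}

Whenever a regular language $L$ is under discussion, $p$ denotes this constant, and for $r\in\N$ we put
\[
L_r=\{u\in L: |u|\equiv r \pmod p\}.
\]
There are at most $p$ different languages $L_r$, and all of them are regular.

\section{Trivial languages}

The next lemma is used only for the lower bounds. A language \emph{excludes} a word $f$ if none of its words has $f$ as a factor.

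\begin{lem}\label{lem:factor}
If $L$ is regular, then each $L_r$ is trivial or excludes some word.
\end{lem}

\begin{proof}
Suppose that $L_r$ excludes no word. We show that $\dist(w,L_r)\le2p$ whenever this distance is finite. We may assume that $|w|\ge2p$ and $|w|\equiv r\pmod p$.

Extend $w$ on the right to a word $w'$ with $|w'|\equiv1\pmod p$. Some word of $L_r$ contains $(w')^p$, and hence contains $w$ at every offset modulo $p$. So $xwy\in L_r$ for some $x,y$ such that $p$ divides $|x|$. Since $|xwy|\equiv|w|\pmod p$, it also divides $|y|$. Write $w=svt$ with $|s|=|t|=p$. By Lemma~\ref{lem:exchange}, we can exchange first $xs$ and then $ty$ for words of length $p$. The resulting word of $L$ has length $|w|$ and differs from $w$ in at most $2p$ positions.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Fix a regular language $L$ and a window size $n$. Each algorithm is initialized by running it on $\square^n$. We regard these symbols as part of the stream $w$, so $|w|\ge n$. Finitely many small window sizes can always be handled by storing the window.

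\subparagraph*{Longest suffixes.}
Let $\ell(w)$ be the length of the longest suffix of $w$ that belongs to $L_n$, and let $\ell(w)=-\infty$ if there is none.

\begin{lem}\label{lem:suffix}
Let $p\le\gamma\le n$.
\begin{enumerate}
\item If $\last_n(w)\in L$, then $\ell(w)\ge n$.
\item If $\dist(\last_n(w),L)>\gamma$, then $\ell(w)<n-\gamma+p$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, the window itself is a suffix in $L_n$.

For the second statement, suppose that $\ell(w)\ge n-\gamma+p$, and let $k=\min\{\ell(w),n\}$. Then $k\ge n-\gamma+p\ge p$ and $k\equiv\ell(w)\equiv n\pmod p$. Write the suffix of length $\ell(w)$ as $xy$ with $|y|=k-p$. Both $|x|=\ell(w)-k+p$ and $n-k+p$ are positive multiples of $p$. Lemma~\ref{lem:exchange} gives a word $x'y\in L$ with $|x'|=n-k+p\le\gamma$. This word and the window both have length $n$ and end in $y$. Hence $\dist(\last_n(w),L)\le\gamma$.
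\end{proof}

The proof changes only a prefix of the window. So, as in~\cite{GHLS19}, the testers for Theorems~\ref{thm:det-ub} and~\ref{thm:two-ub} even reject windows that cannot be repaired within their first $\gamma$ positions.

\subparagraph*{Counters.}
Suppose that every symbol arrives with a weight in $\{0,1\}$. The weight of a suffix is the sum of the weights of its symbols.

\begin{lem}\label{lem:counters}
Let $B$ be an NFA with $s$ states, and let $T\ge1$ be an integer. Let $X$ be the weight of the longest suffix of the stream accepted by $B$, with $X=-\infty$ if there is none. A deterministic algorithm can maintain $\min\{X,T\}$ with $s\lceil\log_2(T+2)\rceil$ bits.
\end{lem}

\begin{proof}
Let $B=(Q,\Sigma,I,\Delta,F)$. For $q\in Q$, let $D(q)$ be the maximum weight of a suffix that leads to $q$, where $\max\emptyset=-\infty$. A longer suffix never weighs less than a shorter one, so $X=\max_{q\in F}D(q)$.

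On the empty stream, $D(q)$ is $0$ for $q\in I$ and $-\infty$ otherwise. When a symbol $a$ of weight $b$ arrives, the new suffixes are $\lambda$ and the old suffixes followed by $a$. The new values are therefore
\begin{equation}\label{eq:update}
D'(q)=\max\bigl(\{0: q\in I\}\cup\{D(q')+b:(q',a,q)\in\Delta\}\bigr).
\end{equation}
Capping at $T$ commutes with taking maxima, and $\min\{d+b,T\}$ depends only on $b$ and $\min\{d,T\}$. So it suffices to store $\min\{D(q),T\}\in\{-\infty,0,\dots,T\}$ for each $q$.
\end{proof}

We apply the lemma to an automaton $B$ for $L_n$. Its size is bounded independently of $n$.

\subsection{Deterministic logspace tester}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:det-ub}]
Let $n\ge p$. Give every symbol weight $1$, so that $X=\ell(w)$, and accept if and only if $X\ge n$. By Lemma~\ref{lem:suffix} with $\gamma=p$, this is a tester with Hamming gap $p$. By Lemma~\ref{lem:counters} with $T=n$, it uses $\O(\log n)$ bits.
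\end{proof}

\subsection{Constant-space tester with two-sided error}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two-ub}]
Let $c=2p$ and $\gamma=\gamma(n)$, and assume that $c\le\gamma\le n$. Put
\[
\rho=\min\{1,\,48n/\gamma^2\},\qquad \theta=\rho\,(n-\gamma/4).
\]
Independently for each symbol, choose weight $1$ with probability $\rho$ and weight $0$ otherwise. Accept if and only if $X\ge\theta$. Since $\theta\le48(n/\gamma)^2$, Lemma~\ref{lem:counters} with $T=\lceil\theta\rceil$ implements this with $\O(1+\log(n/\gamma))$ bits.

Fix a stream $w$, and note that $\ell(w)$ does not depend on the weights. Let $Y_j$ be the weight of the last $j$ symbols. It has mean $\rho j$ and variance at most $\rho j$. Lemma~\ref{lem:suffix} gives the following.
\begin{itemize}
\item If $\last_n(w)\in L$, then $X\ge Y_n$. Rejection implies $Y_n<\rho n-\rho\gamma/4$.
\item If $\dist(\last_n(w),L)>\gamma$, then either $X=-\infty$ and we reject, or $X=Y_j$ for $j=\ell(w)<n-\gamma/2$. In the latter case, acceptance implies $Y_j>\rho j+\rho\gamma/4$.
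\end{itemize}
In both cases, an error requires one fixed variable $Y_j$ with $j\le n$ to deviate from its mean by more than $\rho\gamma/4$. This is impossible if $\rho=1$. Otherwise, by Chebyshev's inequality, it has probability at most
\[
\frac{\rho n}{(\rho\gamma/4)^2}=\frac{16n}{\rho\gamma^2}=\frac13 .
\]

Now let $\gamma=\eps n$. If $\eps n\ge c$, the tester above uses $\O(1+\log(1/\eps))$ bits. If $\eps n<c$, we store the window in $\O(1/\eps)$ bits.
\end{proof}

\subsection{Loglogspace tester with one-sided error}

\begin{proof}[Proof of Theorem~\ref{thm:one-ub}]
Suppose that the union has $k$ members. For each of them we construct a tester with constant gap that never errs in case (a) and errs with probability at most $1/(2k)$ in case (b). We run these testers in parallel and accept if one of them accepts. By the union bound, this is a tester with one-sided error whose gap is the largest of the $k$ gaps.

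For a trivial member, we always accept if it contains a word of length $n$, and we always reject otherwise.

Now consider a suffix-free member, which we rename $L$, and let $n\ge\max\{p,2\}$. Take an NFA $B$ for $L_n$ and delete the states from which no final state is reachable. Then at most one suffix of the stream leads to any given state $q$. Indeed, if $v$ and $uv$ both lead to $q$, then $vz,uvz\in L$ for some $z$, and so $u=\lambda$.

Consider the uncapped values $D(q)$ with all weights equal to $1$. Every finite candidate in the maximum~\eqref{eq:update} is the length of a suffix leading to $q$, so all finite candidates are equal. Likewise, all finite values $D(q)$ with $q\in F$ equal $\ell(w)$. Each maximum can thus be evaluated by picking any finite candidate, if there is one. We can therefore store the values modulo a prime $\pi$, keeping $-\infty$ as a special symbol.

At the start, choose $\pi$ uniformly among the first $J=\lceil2k\log_2n\rceil$ primes. The $J$-th prime is $\O(J\log J)$ by Chebyshev's estimate, so $\pi$ and the counters take $\O(\log\log n)$ bits. Accept if and only if $\ell(w)$ is finite and $\pi$ divides $n-\ell(w)$.

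If $\last_n(w)\in L$, then $\ell(w)=n$ by suffix-freeness, and we accept. If $\dist(\last_n(w),L)>p$, then by Lemma~\ref{lem:suffix} either $\ell(w)=-\infty$ or $1\le n-\ell(w)\le n$. A number in this range has at most $\log_2n$ prime divisors, so we accept with probability at most $1/(2k)$.
\end{proof}

\subsection{Dependence on the automaton size}

The constant $p$ can be large. The following variant, which is not needed for the five theorems, replaces it by the length of a single cycle.

\begin{prop}\label{prop:nfa}
Let $L$ be accepted by an NFA with $m\ge1$ states, and let $c=m^2+m$. For $n\ge c$, there is a deterministic tester with Hamming gap $c$ and space $\O(m^3\log n)$. For $2c\le\gamma\le n$, there is a tester with two-sided error, Hamming gap $\gamma$ and space $\O(m^3(1+\log(n/\gamma)))$. The implied constants are absolute.
\end{prop}

\begin{proof}
Let $K$ consist of the words $u$ that have an accepting run with the following property: for some $i<m$ and $1\le e\le m$, the state $q$ reached after $i$ steps lies on a closed walk of length $e$, and $|u|\equiv n\pmod e$. An NFA with $\O(m^3)$ states accepts $K$. It guesses $e$ and the run, counts steps exactly until it chooses $q$, and counts modulo $e$ afterwards. By the proofs in Sections~\ref{sec:det} and~\ref{sec:two}, it suffices to establish Lemma~\ref{lem:suffix} with $K$ and $c$ in place of $L_n$ and $p$.

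A run of length $n\ge m$ repeats a state within its first $m$ steps. Hence $L\cap\Sigma^n\subseteq K$, which gives the first statement.

For the second, suppose that $\ell(w)\ge n-\gamma+c$. Write the longest suffix in $K$ as $xy$ with $|y|=\min\{\ell(w),n\}-c$. Then $|x|\ge c$ and $c\le n-|y|\le\gamma$. Take a run on $xy$ with $i,e,q$ as above, and let $q'$ be its state after $x$. The product of the NFA with a step counter modulo $e$ has at most $m^2$ states. A shortest path in this product gives a walk from $q$ to $q'$ of length $j<m^2$ with $j\equiv|x|-i\pmod e$. Thus $i+j<n-|y|$ and $i+j\equiv n-|y|\pmod e$. Follow the first $i$ steps of the run, then a suitable number of copies of the closed walk, and then this walk. We obtain a word $x'$ of length $n-|y|$ that leads to $q'$. So $x'y\in L$, and $\dist(\last_n(w),L)\le\gamma$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $L$ be regular and nontrivial. Since $\dist(w,L)=\dist(w,L_{|w|})$, some $L_r$ is nontrivial. Take any such $r$. Then $L_r$ is infinite, and by Lemma~\ref{lem:factor} it excludes a word $f\ne\lambda$. Fix any $0<\eps<1/|f|$ and put
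\[
b(n)=(1-\eps|f|)\,n-|f|=\Omega(n).
\]
For every $n\equiv r\pmod p$ and every word $z$,
\begin{equation}\label{eq:far}
|z|\le b(n)\quad\Longrightarrow\quad\dist(\last_n(f^nz),L)>\eps n .
\end{equation}
Indeed, this window contains $\lfloor(n-|z|)/|f|\rfloor\ge\lfloor\eps n+1\rfloor>\eps n$ disjoint copies of $f$, and each must be altered to obtain a word of $L$.

As in~\cite{GHLS19}, the arguments below use only the existence of runs. They therefore apply to nondeterministic and co-nondeterministic testers, respectively.

\subsection{Nondeterministic lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:det-lb}]
Let $n=|v|$ for some $v\in L_r$. There are infinitely many such $n$. Let $A_n$ be any NFA, with $N$ states, that satisfies (a) and (b) of Definition~\ref{def:tester} for the gap $\eps n$. It accepts $f^nv$, so $f^n$ leads to a state from which a final state is reachable. Taking a shortest path, we find a word $z$ with $|z|<N$ such that $f^nz$ is accepted. By~\eqref{eq:far}, $|z|>b(n)$. Hence $N>b(n)$, and the space is $\Omega(\log n)$.
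\end{proof}

\subsection{Co-nondeterministic lower bounds}

\begin{lem}\label{lem:pump}
A regular language $K$ is a finite union of suffix-free regular languages, or it contains $y^*z$ for some words $y\ne\lambda$ and $z$.
\end{lem}

\begin{proof}
Define $h$ from a DFA for $K$ as in Section~\ref{sec:background}. Then $K$ is a finite union of regular languages of the form $h^{-1}(\tau)$. If one of them is not suffix-free, then $h(yz)=h(z)$ for some $z\in K$ and $y\ne\lambda$. By induction, $h(y^iz)=h(z)$ for all $i$, and so $y^*z\subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-lb}]
Consider a tester with one-sided error and gap $\eps n$, and let $N$ be the number of states of $A_n$. Form an NFA $R_n$ by keeping the initial states and transitions of positive probability and making the rejecting states final. Then $R_n$ accepts every stream whose window has distance more than $\eps n$ from $L$, and it accepts no stream whose window is in $L$.

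Determinizing and complementing $R_n$ gives a deterministic tester with $2^N$ states. By the previous proof, $2^N>b(n)$ whenever $L_r$ has a word of length $n$. This gives the bound $\Omega(\log\log n)$.

Now suppose that $L$ is not a union as in Theorem~\ref{thm:one-ub}. Then we can choose $r$ so that $L_r$ is neither trivial nor a finite union of suffix-free regular languages. By Lemma~\ref{lem:pump}, $L_r$ contains $y^*z$ with $y\ne\lambda$. Let $n=|y^iz|$ for any $i$, and assume that $|y^Nz|\le b(n)$. By~\eqref{eq:far}, $R_n$ has an accepting run on $f^ny^Nz$. Two of its $N+1$ states after the prefixes $f^n,f^ny,\dots,f^ny^N$ coincide. Repeating the loop between them shows that $R_n$ accepts $f^ny^jz$ for some $j\ge i$. But the window of this stream is $y^iz\in L$, a contradiction. Hence $N>(b(n)-|z|)/|y|$, and the space is $\Omega(\log n)$.
\end{proof}

\section{Further research}

The longest suffix view suggests two questions.
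\begin{itemize}
\item Can the $\O(m^3)$ counters in Proposition~\ref{prop:nfa} be reduced to $\O(m)$ while keeping the gap polynomial in $m$?
\item The authors of~\cite{GHLS19} ask for testers for context-free and visibly pushdown languages. For which of these languages does an analogue of Lemma~\ref{lem:suffix} hold?
\end{itemize}

\end{document}
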